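# Short proofs of the Shelah–Soukup theorems on subgraphs of uncountable graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A graph of size $\aleph_1$ is *non-trivial* if it has no uncountable homogeneous set, that is, no uncountable clique or independent set. A graph $G$ is *quasi-smooth* if for every partition $(V_0,V_1)$ of its vertices, $G\cong G[V_0]$ or $G\cong G[V_1]$. Let $I(G)$ be the set of isomorphism classes of uncountable induced subgraphs of $G$.

### Previous results

Kierstead and Nyikos [KN] proved that $I(G)$ is infinite for non-trivial $G$. Hajnal, Nagy and Soukup [HNS] proved $|I(G)|\ge 2^{\aleph_0}$ and showed that equality can hold under $\diamondsuit^+$. The main result of Shelah and Soukup [SS] has three parts.

- **(a)** If GCH holds and every Aronszajn tree is special, then $|I(G)|=2^{\aleph_1}$ for every non-trivial $G$. Hence this conclusion is consistent with CH.
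- **(b)** Under $\diamondsuit^+$, and so in $L$, there is a non-trivial quasi-smooth graph.
- **(c)** It is consistent that there is no non-trivial quasi-smooth graph.

I know of no proofs of these statements simpler than the original ones.

### What is new

We give simpler proofs of all three parts, strengthening (a) and (c).

**Theorem 1.** *If $2^{\aleph_0}<2^{\aleph_1}$ and every Aronszajn tree is special, then $|I(G)|=2^{\aleph_1}$ for every non-trivial $G$.*

**Theorem 2.** *If $\aleph_1<2^{\aleph_0}<2^{\aleph_1}$ and every Aronszajn tree is special, then no non-trivial graph is quasi-smooth.*

**Theorem 3.** *If $\diamondsuit^+$ holds, then there is a non-trivial quasi-smooth graph.*

Theorem 1 gives (a). Exactly as in [SS], the consistency of the hypothesis of (a) is quoted from [S, Ch. V, §§6–7].

Theorem 2 gives (c). Add $\beth_{\omega_1}$ random reals to a model of $\mathrm{MA}_{\aleph_1}$. The continuum becomes singular of cofinality $\omega_1$, so $\aleph_1<2^{\aleph_0}<2^{\aleph_1}$ by König's theorem. Every Aronszajn tree is special there by a theorem of Laver [L], whose short proof is included in the appendix.

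The simplifications are as follows.

- The proof of (a) in [SS] uses the Devlin–Shelah weak diamond ideal and results of [HNS]. We need neither. We code a stationary set directly into a subgraph by deleting one vertex from certain pairs of twins.
- The proof of (c) in [SS] treats three classes of graphs and carries two preservation properties through a forcing iteration. We deduce Theorem 2 from Theorem 1 by elementary combinatorics.
- The proof of (b) in [SS] builds the graph, two ideals and a family of partial isomorphisms simultaneously, and must control all words in these maps. We make the isomorphisms move vertices along the edges of a forest. This removes the analysis of words, and the ideals, the graph and the isomorphisms can be defined one after another.

Partition trees, stationary sets as invariants, and the use of two ideals with a blockwise back-and-forth all appear in [SS]. The counting in Case 1 below is a known argument; compare [HNS] and [So]. Step 2 of Section 3 adapts Cameron's argument [C] for countable graphs with the pigeonhole property.

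### Notation

We identify a graph with its edge colouring $c$, with values in $2=\{0,1\}$. A *type over $A$* is a function $p:A\to2$, where $A$ is a countable set of vertices. A vertex $x\notin A$ *realizes* $p$, or *has type $p$ over $A$*, if $c(a,x)=p(a)$ for all $a\in A$. The set of vertices realizing $p$ is $[p]$. We write $p=^*q$ if $p$ and $q$ have the same domain and differ at only finitely many points.

## 2. Proof of Theorem 1

**Case 1: uncountably many types are realized over some countable set $A$.**

Choose an uncountable set $Y$ of vertices with distinct types over $A$. Consider the $2^{\aleph_1}$ graphs $G[A\cup X]$, for uncountable $X\subseteq Y$.

Fix a graph $H$ of size $\aleph_1$. If $f:G[A\cup X]\cong H$, then $f{\restriction}A$ determines $X$: a vertex $y\in Y$ is in $X$ exactly when its type over $A$, transported by $f$, is realized in $H$. So each isomorphism class accounts for at most $\aleph_1^{\aleph_0}=2^{\aleph_0}<2^{\aleph_1}$ sets $X$. Hence there are $2^{\aleph_1}$ classes.

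**Case 2: only countably many types are realized over each countable set.**

Recursively choose distinct vertices $x_\xi,x'_\xi$ for $\xi<\omega_1$, so that the *twins* $x_\xi,x'_\xi$ have the same type over
$$P_\xi=\{x_\eta,x'_\eta:\eta<\xi\}.$$

Form the usual partition tree of the vertices $x_\xi$. That is, put $V_\emptyset=\omega_1$. If $s\in2^{<\omega_1}$ and $V_s\neq\emptyset$, put $m_s=\min V_s$ and
$$V_{s^\frown i}=\{\xi\in V_s:\xi>m_s,\ c(x_{m_s},x_\xi)=i\}.$$
Take intersections at limit lengths. Every $\xi$ equals $m_s$ for exactly one $s$, since the successive sets containing $\xi$ have strictly increasing minima. Put $m_s\prec m_t$ if $s$ is a proper initial segment of $t$. By construction,
$$\text{if $\delta<\xi$ and $x_\delta,x_\xi$ have the same type over $\{x_\eta:\eta\prec\delta\}$, then $\delta\prec\xi$.}\tag{1}$$

By (1), vertices on the same level have different types over the union of the lower levels. So all levels are countable, by induction. Along a chain, the colour of a pair depends only on its lower element, so an uncountable chain would give an uncountable homogeneous set. Thus $(\omega_1,\prec)$ is an Aronszajn tree. It is a countable union of antichains, so some antichain $S$ is stationary. Let
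$$D=\{\eta:\eta\preceq\xi\text{ for some }\xi\in S\}.$$

Call $\xi\in S$ *exceptional* if, for some $\delta<\xi$, no other $x_\eta$ with $\eta\in S\setminus\delta$ has the same type over $P_\delta$ as $x_\xi$. The exceptional ordinals form a nonstationary set. Otherwise, by Fodor's lemma, one $\delta$ would serve for uncountably many $\xi$, giving uncountably many types over $P_\delta$. Let $S'$ be the stationary set of non-exceptional elements of $S$.

For $X\subseteq S'$ put
$$W_X=\{x_\xi:\xi\in D\}\cup\{x'_\xi:\xi\in D\setminus X\}.$$

**Claim.** *An ordinal $\delta<\omega_1$ is in $X$ if and only if some type over $W_X\cap P_\delta$ is realized by exactly one vertex of $W_X$.*

*Proof.* Let $\delta\in X$. Then $\delta$ is $\prec$-maximal in $D$, and its predecessors lie in $D\cap\delta$. By (1), no $x_\xi$ with $\xi\in D$ and $\xi>\delta$ has the type of $x_\delta$ over $W_X\cap P_\delta$. Neither does its twin $x'_\xi$. Since $x'_\delta\notin W_X$, this type is realized only by $x_\delta$.

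Let $\delta\notin X$, and take a vertex of $W_X$ with index $\xi\ge\delta$. If $\xi\notin X$, its twin is in $W_X$ and has the same type over $P_\delta$. If $\xi\in X$, then $\xi>\delta$ and $\xi$ is not exceptional, so again another vertex of $W_X$ has the same type over $P_\delta$. ∎

An isomorphism $G[W_X]\to G[W_Y]$ maps $W_X\cap P_\delta$ onto $W_Y\cap P_\delta$ for club many $\delta$. By the Claim, $X\triangle Y$ is then nonstationary. Split $S'$ into $\aleph_1$ disjoint stationary sets, and let $X$ range over the unions of these sets. This gives $2^{\aleph_1}$ pairwise non-isomorphic graphs $G[W_X]$. ∎

## 3. Proof of Theorem 2

Suppose that $G$ is a non-trivial quasi-smooth graph on $\omega_1$. Call a type $p$ *large* if $[p]$ is uncountable.

**Step 1.** *Over each countable set, all but countably many vertices have a large type.*

Suppose this fails over $A_0$. Quasi-smoothness gives $G\cong G[\omega_1\setminus A_0]$, so it also fails over some countable $A_1$ disjoint from $A_0$. Over each $A_i$ there are uncountably many types $p$ with $[p]$ countable and nonempty, and only countably many of these sets $[p]$ meet a given countable set. So we can recursively choose such types $p^i_\xi$ over $A_i$, for $i<2$ and $\xi<\omega_1$, with the sets $[p^i_\xi]$ pairwise disjoint and disjoint from $A_0\cup A_1$.

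For $X\subseteq\omega_1$ put
$$V_0=A_0\cup\bigcup_{\xi\in X}\bigl([p^0_\xi]\cup[p^1_\xi]\bigr),\qquad V_1=\omega_1\setminus V_0.$$
Then $\xi\in X$ iff $p^0_\xi$ is realized in $V_0$, iff $p^1_\xi$ is not realized in $V_1$. There are $i<2$ and $f:G[V_i]\cong G$. As in Case 1 above, the pair $(i,f{\restriction}A_i)$ determines $X$. Hence $2^{\aleph_1}\le2^{\aleph_0}$, a contradiction.

**Step 2.** *If $p_0,p_1$ are large types with disjoint domains, then $p_0\cup p_1$ is large.*

Otherwise the sets
$$C_i=[p_i]\setminus([p_{1-i}]\cup\operatorname{dom}p_{1-i})\qquad(i<2)$$
are uncountable. They are disjoint from each other and from both domains.

Call a set *basic* if it has the form $[q]\setminus N$, with $q$ a type and $N$ countable. There are at most $2^{\aleph_0}$ basic sets. By Theorem 1 applied to $G[C_i]$, choose $Y_i\subseteq C_i$ such that $G[Y_i]$ is not isomorphic to the subgraph induced on any basic set. Take a partition $(V_0,V_1)$ of $\omega_1$ with
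$$V_i\supseteq\operatorname{dom}p_i\cup Y_i\cup(C_{1-i}\setminus Y_{1-i}).$$
Then $Y_i$ is $[p_i]\cap V_i$ minus a countable set. So an isomorphism $G[V_i]\to G$ would carry $Y_i$ onto a basic set. This is impossible for both values of $i$, contradicting quasi-smoothness.

**Step 3.** *Any two large types $p,q$ over the same set $A$ satisfy $p=^*q$.*

By Step 2, the type $p{\restriction}B\cup q{\restriction}(A\setminus B)$ is realized for every $B\subseteq A$. If $p$ and $q$ differed at infinitely many points, this would require $2^{\aleph_0}>\aleph_1$ vertices.

**Step 4.** *There is an uncountable homogeneous set.*

For each $\delta<\omega_1$ choose a large type $s_\delta$ over $\delta$. By Steps 1 and 3, $s_\varepsilon{\restriction}\delta=^*s_\delta$ whenever $\delta<\varepsilon$, and
$$\text{all but countably many vertices have type $=^*s_\delta$ over $\delta$.}\tag{2}$$

Apply quasi-smoothness to a partition into two uncountable sets. This gives an isomorphism $f$ of $G$ onto an induced subgraph such that $Z=\omega_1\setminus\operatorname{ran}f$ is uncountable. The orbits $z,f(z),f^2(z),\dots$ of the points $z\in Z$ are infinite and pairwise disjoint.

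Let $\delta$ be closed under $f$. By (2), choose $x$ such that both $x$ and $f(x)$ have type $=^*s_\delta$ over $\delta$. Since $c(f(a),f(x))=c(a,x)$ for $a<\delta$, we get
$$s_\delta\circ(f{\restriction}\delta)=^*s_\delta.$$
So $s_\delta$ is eventually constant on the orbit of each $z\in Z\cap\delta$, and it is constant on all but finitely many of these orbits. The eventual value $\ell(z)$ does not depend on the $f$-closed ordinal $\delta>z$, because the $s_\delta$ agree modulo finite sets. Thus $s_\delta(z)=\ell(z)$ for all but finitely many $z\in Z\cap\delta$.

Choose $i$ with $\ell^{-1}(i)$ uncountable. Using (2), recursively choose distinct $z_\xi\in\ell^{-1}(i)$, for $\xi<\omega_1$, so that each set
$$E_\xi=\{\eta<\xi:c(z_\eta,z_\xi)\ne i\}$$
is finite. By Fodor's lemma there is $\beta<\omega_1$ such that $E_\xi\subseteq\beta$ for uncountably many $\xi>\beta$. The corresponding $z_\xi$ form a homogeneous set, contradicting non-triviality. ∎

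## 4. Proof of Theorem 3

Let $\langle S_\alpha:\alpha<\omega_1\rangle$ be a $\diamondsuit^+$-sequence. Thus each $S_\alpha$ is countable, and for every $X\subseteq\omega_1$ there is a club $C$ such that $X\cap\gamma,\,C\cap\gamma\in S_\gamma$ for all $\gamma\in C$. In particular, CH holds.

Fix surjections $e_\delta:\omega\to\delta$ for $0<\delta<\omega_1$. Fix also $u,v:\omega_1\to\omega_1$ such that $u(0)=v(0)=0$, both are regressive elsewhere, and every pair of countable ordinals equals $(u(y),v(y))$ for uncountably many $y$.

Choose an increasing sequence of countable models $M_\alpha\prec H(\omega_2)$ and functions $t_\alpha:\alpha\to2$, for $\alpha<\omega_1$, such that:

- $u,v,\langle e_\delta\rangle\in M_0$ and $(\alpha+1)\cup S_\alpha\subseteq M_\alpha$;
- $t_\alpha$ is Cohen generic over $M_\alpha$ (for finite partial functions $\alpha\to2$), and $t_\alpha\in M_{\alpha+1}$.

By CH, $M_0$ contains an enumeration of $H(\omega_1)$ of length $\omega_1$. So every hereditarily countable set belongs to some $M_\alpha$.

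### 4.1. Two ideals

For finite $F\subseteq\omega_1$, define the *parent* of $y$ by
$$\pi_F(y)=\begin{cases}u(y)&\text{if }u(y)\notin F,\\ v(y)&\text{if }u(y)\in F.\end{cases}$$
Call an auxiliary graph $R\subseteq[\omega_1]^2$ *tame* if:

1. all degrees in $R$ are finite;
2. $R_\alpha:=R\cap[\alpha]^2$ belongs to $M_\alpha$ for every $\alpha$;
3. for some finite $F$, every edge $\{a<y\}$ of $R$ that is disjoint from $F$ satisfies $a=\pi_F(y)$.

Condition 3 remains true when $F$ is enlarged. Hence a finite union of tame graphs is tame.

Write $R^n[B]$ for the set of points at $R$-distance at most $n$ from $B$. For $i<2$, let $\mathcal I_i$ consist of all subsets of sets of the form
$$R^n\Bigl[K\cup\bigcup_{\alpha\in E}t_\alpha^{-1}(i)\Bigr],\qquad R\text{ tame},\quad n<\omega,\quad K,E\subseteq\omega_1\text{ finite}.\tag{3}$$
This is an ideal of countable sets. It contains the finite sets, and it is closed under $B\mapsto R^1[B]$ for every tame $R$.

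**Lemma 4.** *If $Z\subseteq\omega_1$ is uncountable and $i<2$, then $Z\cap\delta\notin\mathcal I_i$ for some $\delta<\omega_1$.*

*Proof.* The closure $\operatorname{cl}(z)$ of $\{z\}$ under $u$ and $v$ is finite, by induction on $z$. Shrinking $Z$, we may assume that these sets form a $\Delta$-system with root $r$, and that $\operatorname{cl}(z)\setminus r$ lies above $z'$ whenever $z'<z$ are in $Z$. Choose a limit ordinal $\delta$ such that $Z\cap\delta$ is unbounded in $\delta$ and belongs to $M_\delta$.

Suppose that $Z\cap\delta$ is contained in the set (3). Enlarge $K$ so that it includes $r$ and a set $F$ witnessing condition 3 for $R$. Choose $z_0\in Z\cap\delta$ above $E\cap\delta$. As $R^n[K]$ is finite, the set
$$Y=\{z\in Z\cap\delta:z>z_0\}\setminus R^n[K]$$
is infinite and belongs to $M_\delta$.

Let $z\in Y$. There is a simple $R$-path of length at most $n$ from $z$ to some $b\in t_\alpha^{-1}(i)$, with $\alpha\in E$. This path avoids $K$. So each of its vertices has at most one smaller neighbour on the path, namely its parent. The path therefore first descends through parents and then ascends, where either part may be empty.

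Its least vertex lies in $\operatorname{cl}(z)\setminus r$, hence above $z_0$. It follows that $\alpha>b>z_0$, and so $\alpha\ge\delta$. All its vertices are at most $\max(z,b)<\alpha$. We have shown that
$$Y\subseteq\bigcup_{\alpha\in E\setminus\delta}R_\alpha^n[t_\alpha^{-1}(i)].\tag{4}$$

On the other hand, if $Y'\in M_\alpha$ is an infinite subset of $\alpha$, then $Y'\setminus R_\alpha^n[t_\alpha^{-1}(i)]$ is infinite. Indeed, given a finite Cohen condition, for all but finitely many $z\in Y'$ the finite ball $R_\alpha^n[\{z\}]$ misses its domain. The condition can then be extended by the value $1-i$ on that ball. The resulting dense sets belong to $M_\alpha$ by condition 2.

The set $Y'\setminus R_\alpha^n[t_\alpha^{-1}(i)]$ belongs to $M_{\alpha+1}$. So, starting with $Y$, we can apply this observation to each $\alpha\in E\setminus\delta$ in increasing order. An infinite set remains, contradicting (4). ∎

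### 4.2. The graph

Call a type $p$ *allowed* if $p^{-1}(i)\in\mathcal I_i$ for both $i<2$. Allowed types are closed under restrictions and under unions of two types with disjoint domains. All finite types and all $t_\alpha$ are allowed.

By CH there are $\aleph_1$ allowed types. Choose allowed types $p_y$ with $\operatorname{dom}p_y\subseteq y$, for $y<\omega_1$, so that
$$\text{each triple $(p,a,b)$ with $p$ allowed and $a,b<\omega_1$ equals $(p_y,u(y),v(y))$ for uncountably many $y$.}\tag{5}$$
Extend $p_y$ to the allowed type $c_y=p_y\cup t_y{\restriction}(y\setminus\operatorname{dom}p_y)$. Define $G$ by
$$c(a,y)=c_y(a)\qquad(a<y<\omega_1).$$
If $Z$ is homogeneous of colour $i$, then $Z\cap y\subseteq c_y^{-1}(i)\in\mathcal I_i$ for every $y\in Z$. By Lemma 4, $G$ is non-trivial.

Call $W\subseteq\omega_1$ *$F$-rich* if, for every allowed $p$ with $\operatorname{dom}p\subseteq W$ and every $a<\omega_1$, the set
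$$W(p,a)=\{y\in W:p\subseteq c_y,\ \pi_F(y)=a\}$$
is uncountable. By (5) applied to $(p,a,a)$, the set $\omega_1$ is $F$-rich for every $F$.

*In every partition of $\omega_1$ into two parts, one part is $F$-rich for some $F$.* To see this, suppose that $W$ is not $\emptyset$-rich, as witnessed by $(q,b)$. Let $p$ be allowed with domain disjoint from $W$, and let $a<\omega_1$. Uncountably many $y$ satisfy
$$(p_y,u(y),v(y))=(p\cup q,b,a).$$
Only countably many of them lie in $W$, and all of them satisfy $\pi_{\{b\}}(y)=a$. So $\omega_1\setminus W$ is $\{b\}$-rich.

The next lemma therefore completes the proof of Theorem 3.

### 4.3. The isomorphisms

**Lemma 5.** *If $W$ is $F$-rich, then $G\cong G[W]$.*

*Proof.* Put $M_{<\delta}=\bigcup_{\beta<\delta}M_\beta$. By closing off, there is a club $D$ of limit ordinals $\delta$ with these properties:

- $c_a\in M_{<\delta}$ for all $a<\delta$;
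- $U(p,a)\cap\delta$ is unbounded in $\delta$ whenever $U\in\{W,\omega_1\}$, $a<\delta$, and $p\in M_{<\delta}$ is allowed with $\operatorname{dom}p\subseteq U$.

Apply $\diamondsuit^+$ to a code for $(c,W,D)$. We obtain a club $C\subseteq D$ such that $c{\restriction}[\gamma]^2$, $W\cap\gamma$ and $C\cap\gamma$ belong to $M_\gamma$ for all $\gamma\in C$. Add $0$ to $C$.

We construct an increasing sequence of isomorphisms $f_\gamma:G[\gamma]\to G[W\cap\gamma]$, for $\gamma\in C$, such that
$$f_\gamma\in M_\gamma\quad\text{and}\quad R(f_\gamma):=\{\{a,f_\gamma(a)\}:a<\gamma\}\text{ is tame}.\tag{6}$$
Start with $f_0=\emptyset$, and take unions at limit points of $C$.

Let $\gamma<\delta$ be consecutive elements of $C$. Start with $g=f_\gamma$. At stage $n<\omega$, put $a=e_\delta(n)$ and perform two steps.

- *Forth.* If $a\notin\operatorname{dom}g$, define $p(g(b))=c(b,a)$ for $b\in\operatorname{dom}g$. Take the least $y\in W(p,a)$ above $e_\delta(0),\dots,e_\delta(n)$, and put $g(a)=y$.
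- *Back.* If $a\in W\setminus\operatorname{ran}g$, define $p(b)=c(g(b),a)$ for $b\in\operatorname{dom}g$. Take the least $y\in\omega_1(p,a)$ above $e_\delta(0),\dots,e_\delta(n)$, and put $g(y)=a$.

In either step $a\ge\gamma$, and $p$ is a finite extension of $c_a\circ f_\gamma^{-1}$ or of $c_a\circ f_\gamma$. By (6) and the closure of the ideals under tame graphs, $p$ is allowed. It also belongs to $M_{<\delta}$. Hence $y$ exists and $y<\delta$. Since $p\subseteq c_y$, we have $y\notin\operatorname{dom}p$, and $g$ remains a partial isomorphism. After $\omega$ stages we obtain $f_\delta:G[\delta]\cong G[W\cap\delta]$.

It remains to verify (6) for each newly constructed $f_\gamma$, whether $\gamma$ is a successor or a limit in $C$. The recursion up to $\gamma$ is definable from
$$\gamma,\quad c{\restriction}[\gamma]^2,\quad W\cap\gamma,\quad C\cap\gamma,\quad F\cap\gamma,\quad u,\quad v,\quad\langle e_\delta\rangle.$$
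All these belong to $M_\gamma$, so $f_\gamma\in M_\gamma$.

The graph $R(f_\gamma)$ has degrees at most $2$, and each of its edges has the form $\{\pi_F(y)<y\}$. This gives conditions 1 and 3. Condition 2 is clear for $\alpha\ge\gamma$.

For $\alpha<\gamma$, let $\beta\le\alpha<\beta'$ with $\beta,\beta'$ consecutive in $C$. In passing from $f_\beta$ to $f_{\beta'}$, all but finitely many of the chosen points $y$ exceed $\alpha$. Edges added later lie above $\alpha$. Thus $R(f_\gamma)\cap[\alpha]^2$ is $R(f_\beta)$ together with finitely many edges, and so it belongs to $M_\alpha$. This proves (6).

The union of the $f_\gamma$ is an isomorphism of $G$ onto $G[W]$. ∎

## Appendix. Laver's theorem

This result is due to Laver [L], and no novelty is claimed for the argument. It is used only for the consistency of the hypothesis of Theorem 2.

**Theorem.** *Under $\mathrm{MA}_{\aleph_1}$, every probability measure algebra $(\mathbb B,\mu)$ forces that all Aronszajn trees are special.*

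*Proof.* Let $\prec$ name an Aronszajn tree on $\omega_1$, listed level by level, so that $\alpha\prec\beta$ implies $\alpha<\beta$. Let $b_{\alpha\beta}$ be the Boolean value of "$\alpha\prec\beta$".

*Claim. Let $a_\xi$, for $\xi<\omega_1$, be $k$-element subsets of $\omega_1$, each lying above the previous ones, and let $\varepsilon>0$. Then $\sum_{\alpha\in a_\xi,\,\beta\in a_\eta}\mu(b_{\alpha\beta})<\varepsilon$ for some $\xi<\eta$.*

Suppose not, and fix a uniform ultrafilter $\mathcal U$ on $\omega_1$. There are $j<k$ and, for uncountably many $\xi$, points $\alpha_\xi\in a_\xi$ such that $\mu(b_{\alpha_\xi\beta_\eta})\ge\varepsilon/k^2$ for $\mathcal U$-almost all $\eta$. Here $\beta_\eta$ is the $j$th element of $a_\eta$.

Let $g_\xi\in L^2(\mu)$ be the weak limit along $\mathcal U$ of the indicators of $b_{\alpha_\xi\beta_\eta}$. With $\theta=\varepsilon/(2k^2)$, each event $\{g_\xi>\theta\}$ has positive measure. The predecessors of a node form a chain. Hence, for finite $J$, we have $\sum_{\xi\in J}g_\xi\le1$ on the event that $\{\alpha_\xi:\xi\in J\}$ is an antichain.

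By the ccc, some condition forces that uncountably many of the events $\{g_\xi>\theta\}$ occur. The corresponding nodes $\alpha_\xi$ include no antichain of size greater than $1/\theta$. By the Dushnik–Miller theorem $\omega_1\to(\omega_1,\omega)^2$, they include an uncountable chain. This contradiction proves the Claim.

Fix $0<\rho<1$. Let $\mathbb B_\beta$ be the countable Boolean algebra generated by $\{b_{\alpha\beta}:\alpha<\beta\}$. A condition $p$ consists of a finite set $d_p\subseteq\omega_1$ and values $p(\beta,n)\in\mathbb B_\beta$, for $\beta\in d_p$ and $n<\omega$. Only finitely many values may be nonzero, and we require
$$\mu\Bigl(\bigvee_n p(\beta,n)\Bigr)>\rho,\qquad p(\alpha,n)\wedge p(\beta,n)\wedge b_{\alpha\beta}=0$$
for all $\alpha,\beta\in d_p$ and all $n$. A stronger condition enlarges the domain and shrinks the values. Any $\beta$ can be added to the domain, with value $1$ at an unused $n$.

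This poset is ccc. Given uncountably many conditions, thin them out so that their domains form a $\Delta$-system with increasing petals $a_\xi$ of equal size, they agree on the root, and all the displayed measures exceed $\rho+\varepsilon$ for one $\varepsilon>0$. Take $\xi<\eta$ from the Claim. In the union of these two conditions, subtract $\bigvee_{\alpha\in a_\xi}b_{\alpha\beta}$ from the values at each $\beta\in a_\eta$. The result is a common extension.

By $\mathrm{MA}_{\aleph_1}$ there is a filter whose domains cover $\omega_1$. Let $h(\beta,n)$ be the infimum of its values at $(\beta,n)$. For fixed $\beta$, the filter is directed and each condition has only finitely many nonzero values, so $\mu(\bigvee_n h(\beta,n))\ge\rho$. For each $n$, the set of $\beta$ such that $h(\beta,n)$ belongs to the generic filter on $\mathbb B$ is forced to be an antichain.

Repeating this for a sequence of values $\rho\to1$ gives countably many antichains that are forced to cover the tree. ∎

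## References

[C] P. J. Cameron, *The random graph*, in: The Mathematics of Paul Erdős II, Springer, 1997, 333–351.

[HNS] A. Hajnal, Zs. Nagy and L. Soukup, *On the number of certain subgraphs of graphs without large cliques and independent subsets*, in: A Tribute to Paul Erdős, Cambridge University Press, 1990, 223–248.

[KN] H. A. Kierstead and P. J. Nyikos, *Hypergraphs with finitely many isomorphism subtypes*, Trans. Amer. Math. Soc. 312 (1989), 699–718.

[L] R. Laver, *Random reals and Souslin trees*, Proc. Amer. Math. Soc. 100 (1987), 531–534.

[S] S. Shelah, *Proper Forcing*, Lecture Notes in Mathematics 940, Springer, 1982.

[SS] S. Shelah and L. Soukup, *On the number of non-isomorphic subgraphs*, Israel J. Math. 86 (1994), 349–371; arXiv:math/9401210.

[So] L. Soukup, *Smooth graphs*, Comment. Math. Univ. Carolin. 40 (1999), 187–199.
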